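# Moving k rectangles optimally in a box: the exponent is cubic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanj and Parsa showed that $k$ rectangles in a box can be reconfigured with the fewest axis-parallel moves in time doubly exponential in $k$. We reduce the dependence on $k$ to $2^{O(k^3\log k)}$. We also explain the exponent 3: with $O(k)$ rectangles, the problem simulates any nondeterministic computation that uses $k^3$ space and $2^k$ time. The algorithm extends to obstacles and to minimum total length. In the free plane we improve the bounds $2^{O(k^2)}$ for serial motion and $2^{O(k^3)}$ for parallel motion to $2^{O(k\log k)}$.

## 1. Introduction

We are given $k\ge2$ axis-parallel rectangular *robots*, each with a start and a target position. Their interiors must stay disjoint. A *move* translates one robot horizontally or vertically by any distance. A *schedule* is a sequence of moves that takes all robots to their targets. The problem **Box-Moves** asks whether there is a schedule with at most $\ell$ moves inside a given box. The input is rational, and $O^*$ hides a polynomial in its bit length.

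In the *parallel* variant one counts rounds. In a round, any set of robots start together, and each makes one move at a common speed.

### Previous work

Feasibility in a box is PSPACE-hard [5]. Kanj and Parsa [1] proved that the serial and parallel problems are fixed-parameter tractable in $k$, both in a box and in the plane. With obstacles, the parallel problem is W[1]-hard [2].

De Berg, Gudmundsson, Kramer, Rieck and Wong [3] minimize total $L_1$ length, or makespan, for unit squares in convex domains in time $O^*(2^{2^{O(k\log k)}})$. Using their count of cells in the algorithm of [1] gives the same doubly exponential bound for Box-Moves. Among rectilinear obstacles, Agarwal, de Berg, Holmgren, Steiger and Struijs [4] minimize total $L_1$ length in polynomial time for two unit squares.

| Setting and objective | Previous bound | This paper |
|---|---|---|
| Box, moves | $2^{2^{O(k^2)}}$ [1]; $2^{2^{O(k\log k)}}$ using [3] | $2^{O(k^3\log k)}$ |
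| Box, length, unit squares | $2^{2^{O(k\log k)}}$ [3] | $2^{O(k^2\log k)}$ |
| Obstacles, length | polynomial for two unit squares [4] | polynomial for every fixed $k$ |
| Plane, moves | $2^{O(k^2)}$ [1] | $2^{O(k\log k)}$ |
| Plane, rounds | $2^{O(k^3)}$ [1] | $2^{O(k\log k)}$ |

### Results

**Theorem 1.** Suppose the box contains $r\ge0$ axis-parallel rectangular obstacles, and the robots have at most $d$ distinct side lengths. In time $O^*((r+k)^{O(dk^2)})$ one can find a schedule with the fewest moves, or one of minimum total length, or report that no schedule exists. The minimum length equals the minimum total $L_1$ length over all continuous simultaneous motions.

In particular, Box-Moves is solvable in time $O^*(2^{O(k^3\log k)})$.

Let $\mathcal C$ be the class of languages accepted by a nondeterministic Turing machine in space $O(n)$ and, simultaneously, time $2^{O(n^{1/3})}$. It includes every language with $O(n)$-bit witnesses that can be checked in polynomial time and linear space.

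**Theorem 2.** Every language in $\mathcal C$ reduces, in time $2^{O(n^{1/3})}$, to Box-Moves with $k=O(n^{1/3})$ robots and no obstacles.

**Corollary 3.**

- (a) If Box-Moves is solvable in time $O^*(2^{o(k^3)})$, then every language in $\mathcal C$ is decidable in time $2^{o(n)}$.
- (b) Box-Moves is solvable in time $O^*(2^{O(k^{3-\varepsilon})})$ for some $\varepsilon>0$ if and only if $\mathcal C\subseteq\mathrm{DTIME}(2^{O(n^{1-\delta})})$ for some $\delta>0$.

**Theorem 4.** In the free plane the following hold.

- (a) Let moves use directions from a given set $\mathcal D=-\mathcal D$ of rational vectors, not all parallel. A schedule with the fewest moves can be found in time $O^*((k|\mathcal D|)^{O(k)})$.
- (b) Four axis-parallel rounds always suffice, and the fewest rounds can be found in time $O^*(k^{O(k)})$.
- (c) 3-SAT with $m$ clauses reduces in polynomial time to the serial axis-parallel problem with $O(m)$ robots.

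Refutations of the Exponential Time Hypothesis have recently been announced (see [9, §2.5]), and we do not assume it. An exponent $k^{3-\varepsilon}$ in the box, or $k^{1-\varepsilon}$ for serial motion in the plane, would solve 3-SAT in time $2^{O(m^{1-\delta})}$. That is much stronger than time $2^{o(m)}$.

For parallel motion in a box, our methods give only $O^*(2^{2^{O(k\log k)}})$.

## 2. The algorithm for a box

Rectangle $a$ has lower-left corner $(x_a,y_a)$, width $w_a$ and height $h_a$. A *separation* is an inequality $x_a+w_a\le x_b$ or $y_a+h_a\le y_b$. Two rectangles have disjoint interiors exactly when one of their four separations holds. A move sweeps a rectangle, so we have the following criterion.

> **(M)** Changing one coordinate is a legal move exactly when both configurations lie in the box and every pair has a separation that holds both before and after the change.

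Here a pair means two robots, or a robot and an obstacle. The next two lemmas are essentially in [1] and [3].

**Lemma 5.** Suppose two configurations both satisfy a set $S$ of separations. Then the coordinates in which they differ can be changed one at a time, each once, with $S$ holding throughout.

*Proof.* First change the abscissae that decrease, from left to right. Then change those that increase, from right to left.

A separation $x_a+w_a\le x_b$ in $S$ could only be broken by increasing $x_a$ or decreasing $x_b$. When $x_a$ increases, $x_b$ is already final. When $x_b$ decreases, $x_a$ is at most its final value. So the separation survives. Treat the ordinates in the same way. ∎

Put $L=(2k+1)(4(r+k))^{4k}$.

**Lemma 6.** Every schedule can be replaced by one with at most $L$ moves, without increasing its number of moves or its length.

*Proof.* The *type* of a configuration records the order, with ties, of all vertical sides of robots and obstacles, and likewise of all horizontal sides. Inserting the $4k$ robot sides one at a time shows that there are at most $(4(r+k))^{4k}$ types.

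Configurations of the same type satisfy the same separations. By Lemma 5 and (M), they are joined by at most $2k$ moves whose total length is their $L_1$ distance. Whenever a type occurs more than $2k+1$ times, use this to shortcut from its first occurrence to its last. ∎

The algorithms of [1] and [3] enumerate sequences of exponential length, which causes the second exponential. We instead bound the number of possible *coordinates*, extending the grid that [1] uses in the free plane.

Let $A$ contain the abscissae of the vertical sides of the box, the obstacles, and the start and target rectangles. Let $s_1,\dots,s_d$ be the side lengths of the robots, and set
$$X=\Big\{a+\sum_{i=1}^d n_is_i:\ a\in A,\ n_i\in\mathbb Z,\ |n_i|\le L+k\Big\}.$$
Define $Y$ analogously. Then $|X|,|Y|\le(r+k)^{O(dk)}$.

**Lemma 7.** Every schedule can be replaced by one in which all positions between moves lie in $X\times Y$, without increasing its number of moves or its length.

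*Proof.* Assume the schedule has at most $L$ moves. For each move and each pair, fix a separation as in (M). Introduce a variable for each initial abscissa and for the result of each horizontal move. There are at most $L+k$ variables.

Impose the fixed horizontal separations, containment in the box, the start and target values, and the direction of each horizontal move as a weak inequality. This defines a nonempty polytope. Each of its points gives a legal schedule, possibly with moves of length zero. The horizontal length is linear on the polytope, so a vertex minimizes it.

Each constraint either compares a difference of two variables with $0$ or $\pm s_i$, or compares one variable with $a$ or $a-s_i$ for some $a\in A$. At a vertex, every variable is connected by tight difference constraints to a tight one-variable constraint. Otherwise its component could be shifted slightly in both directions. Summing along a simple path shows that the variable lies in $X$.

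Repeat the argument for the ordinates, and delete moves of length zero. ∎

*Proof of Theorem 1.* There are at most $(|X||Y|)^k=(r+k)^{O(dk^2)}$ grid configurations. Join two of them if they differ by a legal move, and compute a shortest path with unit weights or with lengths as weights.

Now consider a continuous motion. The legal configurations form a finite union of closed sets, one for each choice of a separation for every pair. Hence at any time before the end, one of these sets contains both the current configuration and a later one. Use Lemma 5 to go directly to the last configuration of the motion in that set, and repeat. No set is used twice, and the $L_1$ length does not increase. ∎

## 3. A controller made of rectangles

For Theorem 2 we first build a mechanism that forces a long prescribed sequence of shapes on a chamber, at an exactly known cost. Simulating constraints by sliding blocks is in the spirit of Hearn and Demaine [6], and the local encoding of a Turing machine follows the idea of Wrochna [7].

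A *chamber* consists of $m$ adjacent *columns* of integer widths, with vertical range $[-5,9]$. Column $c$ has a rational *height* $h_c\in(0,4]$ and eight *windows*. For each *level* $\lambda\in\{-5,-1,0,5\}$, these are the *open* window $[\lambda,\lambda+h_c]$ and the *shut* window $[\lambda,\lambda]$. A *pattern* chooses one window in every column.

Each column has a floor *piston* and a ceiling *piston*. These are robots as wide as the column. The interval between them is the column's *gap*.

**Proposition 8.** Fix a deterministic machine that, given $O(m)$ input bits, prints the levels and open/shut flags of patterns $\Omega_0,\dots,\Omega_T$ in space $O(m)$ and halts. There is an integer constant $\omega$ with the following property.

For any chamber whose columns have widths at least $\omega$, one can compute in time $O^*(2^{O(m)})$ a box, the pistons, $O(m)$ further robots called *parts*, their starts and targets, and an integer $K$. All horizontal data are integers. The start gaps are $\Omega_0$ and the target gaps are $\Omega_T$. Moreover:

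- **(a)** In every schedule with integer abscissae, the parts make at least $K$ moves, and the pistons move only vertically. Additional robots that start in the gaps stay in the union of the gaps. There are times $\tau_0\le\dots\le\tau_T$ between moves, with $\tau_0$ the start and $\tau_T$ the end, such that at time $\tau_t$ every gap is contained in its window in $\Omega_t$.
- **(b)** The parts can reach their targets in $K$ moves, interrupted by $T$ pauses. During a pause they leave the pistons free to form any gaps in $[-5,9]$. When exactly $t$ pauses have passed, their moves avoid pistons set to $\Omega_t$.

The rest of this section proves the proposition.

### Step 1: a local formula

Convert the machine to a one-tape machine, with a larger fixed alphabet, whose head moves in every step. Its tape consists of segments
$$F_m,\dots,F_1,\ H,\ G_1,\dots,G_m$$
of nine cells each. One cell in each segment is work space. The other eight cells of $F_c$, and those of $G_c$, correspond to the windows of column $c$.

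In *phase* $t$, for $1\le t<T$, the machine writes a special letter $\star$ in the cells corresponding to $\Omega_t$. It then moves to a work cell, reaching a configuration that we call $D_t$. Finally it erases the stars. No other stars ever occur.

A configuration is a word with exactly one head letter. A step applies a rule $\rho:ab\to a'b'$ to two adjacent cells. Here $a\ne a'$, $b\ne b'$, and each side contains one head letter.

Use Boolean variables $z_{p,a}$, meaning that cell $p$ contains letter $a$, and *locks* $e_{p,\rho}$, which cover cells $p$ and $p+1$. Require the following.

1. No cell is covered by two true locks, and the locks at the last cell are false.
2. A cell covered by no true lock contains exactly one letter.
3. If $e_{p,\rho}$ is true, the sets of letters in cells $p,p+1$ are one of
$$(a,b),\quad(aa',b),\quad(aa',bb'),\quad(a',bb'),\quad(a',b').$$

Write these conditions as a CNF formula $\Phi$ without tautological clauses. Each clause involves at most two consecutive cells, and each cell is involved in $O(1)$ clauses.

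Join two satisfying assignments if they differ in one variable. From a configuration only a lock can be flipped, and this starts a step forwards or backwards. While that lock is true, no other lock can become true, since there is no other head letter.

The component of the initial configuration is therefore a subdivision of a component of the undirected configuration graph. It is a tree, because the machine is deterministic and halts. We obtain two facts.

- **(F1)** The computation is the only simple path from the initial to the final configuration. Every walk between them first visits $D_1,\dots,D_{T-1}$ in this order.
- **(F2)** At $D_t$, each true variable $z_{p,\star}$ is the only true literal of some clause, because it cannot be flipped.

### Step 2: the parts

For the rest of this section, rescale the vertical axis so that the chamber occupies $2\le y\le3$. Pistons have height 2. We describe the lower half of the construction. The upper half is built by the same rules, reflected in $y=5/2$, with $G_c$ in place of $F_c$.

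The *zone* of $F_c$ is the horizontal range of column $c$. The zone of $H$, called the *hinge*, lies immediately left of the chamber. Cut each zone into vertical strips of integer width, four for each variable $v$ of its segment, in this order:

> the *lane* of $v$, a *switch strip*, the *lane* of $\bar v$, a *plain strip*.

Add one plain strip at the far left. Both halves use the same strips, and the strips span the box.

Let $\beta-2$ be the number of lanes in two zones, which is a constant. Lanes have width 1. The other strips are called *wide* and have width at least $10\beta$. This determines $\omega$.

Assign each clause to a half that contains all its variables. Its *span* is the run of lanes from its first literal to its last. Give it a *base* $y_0\in\{-200,-400,\dots,-200R\}$, so that spans with the same base have at least one lane between them. By locality, $R=O(1)$ suffices. The bottom of the box is at height $-200R-100$.

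We specify the widths of the parts and their reference heights. At these heights, each strip holds a contiguous stack that starts at the bottom of the box.

- A wide stack ends at height 0. The top part in a switch strip is a *switch*. It occupies heights $[-2,0]$ and is one unit wider than its strip.
- A lane stack ends at height $f-3$, where normally $f=0$. For the literal $z_{p,\star}$ of a cell corresponding to a window, $f\in[0,1]$ is the height of the floor piston's underside when the gap equals that window.
- For a clause with base $y_0$, each lane of its span contains a *key* of width $2\beta+1$. If the lane's literal is in the clause, this is a *literal key* and occupies $[y_0+37,y_0+80]$. Otherwise it occupies $[y_0+20,y_0+80]$.
- Each wide strip adjacent to a lane of that span contains a *rod* at $[y_0,y_0+40]$ and a *post* at $[y_0+40,y_0+100]$. When the keys are centered on their lanes, they leave a horizontal *space* in each such strip. The post is one unit narrower than this space. The rod is exactly as wide as the space, except that the clause's leftmost rod is one unit wider.
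- The remaining maximal intervals of each stack are *bars*, exactly as wide as their strip.

In the hinge, the top part of each wide stack is extended and merged with its counterpart in the upper half. Thus every variable has exactly one switch. There are $O(m)$ parts.

### Step 3: the parts stay in place

A *skewer* is a line together with some robots whose interiors it meets, in their natural order. We use the following skewers, and their counterparts in the upper half.

1. The center line of each strip, with its stacks and pistons.
2. Each line $y=-200i-50$, for $0\le i\le R$, with one bar from every strip.
3. The line $y=3/2$, with the rightmost merged bar of the hinge and all floor pistons.
4. For each clause, the line $y=y_0+60$, with its keys, its posts, and the bars in the two lanes flanking its span.
5. For each clause, the line $y=y_0+10$, with its rods and the lane bars between and beside them.
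6. For each switch, the line $y=-1/2$, with the switch and the top bars of the plain strips on either side.

A side of the box replaces a missing flanking lane. The *lift* of a part is its displacement from its reference height towards the chamber. While the orders along all skewers hold, so do the following bounds.

- **(i)** Lifts are nonnegative, and nondecreasing along each stack towards the chamber. They are at most 1 in wide strips and at most 11 in lanes. Indeed, both pistons of a column lie between heights 0 and 5. In the hinge, the wide stacks have no slack, and the two stacks of a lane are 11 apart.
- **(ii)** Bars and pistons keep their abscissae, because skewers 2 and 3 have no slack.
- **(iii)** Skewer 4 has slack at most $\beta-1$. So each key covers its lane and extends only into the adjacent wide strips. Posts therefore stay within their strips, and so do rods by skewer 5. Each post and rod is wider than half its strip.
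- **(iv)** Each switch stays within its strip and the two adjacent lanes. At an integer position it covers exactly one of these lanes.

These bounds put every skewer strictly inside each of its robots. Robots cannot change order while they are on a common skewer. At a first moment when some robot left a skewer, the orders, and hence the bounds, would still hold by continuity. This is a contradiction.

So (i)–(iv) hold throughout any schedule that starts with the skewer orders. The two rows of pistons, the hinge and the right side of the box confine any additional robots to the gaps.

### Step 4: the exact cost

Call a placement of the parts in the box *proper* if its abscissae are integers, the skewer orders hold, and:

- lifts are 0 in wide strips, and 0 or 3 in lanes (a part with lift 3 is *raised*);
- every key other than a raised literal key lies horizontally between its two rods;
- no switch covers a lane whose top bar is raised.

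A proper placement has no overlaps. By (ii)–(iv) and the heights of the keys, the only pairs to check are key–rod and switch–lane pairs. A raised literal key lies above its rods, and an unraised lane ends below its switch. The definition covers the other cases.

Let $\mathcal G$ be the graph of proper placements, in which two are adjacent if they differ in one coordinate. Each edge is a legal move. A part that moves vertically is taller than 3, so it sweeps only its two end positions. A horizontal change preserves the left-to-right order of parts with overlapping heights, because every part meets the center line of its strip. Each part has $O(1)$ possible positions, so $\mathcal G$ has $2^{O(m)}$ vertices.

A proper placement defines an assignment: a literal is true if the switch does not cover its lane. The rods and keys of a clause are one unit too wide to fit side by side. Hence:

> **(∗)** Every clause has a raised literal key. The top bar of that lane is then raised, so the literal is true.

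In particular, the assignment satisfies $\Phi$.

Conversely, take an assignment and a set of true literals that meets every clause. Set the switches accordingly and raise these lanes entirely. In each clause, choose a raised literal key. Center it and the keys to its right, and put the keys to its left one unit right of center. Start each rod where the key on its left ends, and start the first rod at the left end of its strip. Put each post at the right end of its space. This placement is proper.

For two adjacent satisfying assignments, the literals true in both meet every clause. So these assignments have adjacent proper placements.

Next, suppose two proper placements have the same assignment and differ in $j$ coordinates. They are joined in $\mathcal G$ by a path of length $j$. First raise the parts that must be raised, from the top down. Both vectors of abscissae satisfy all separations now required, so we can change the abscissae by Lemma 5. Then lower the parts that must be lowered, from the bottom up.

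It follows that a shortest path in $\mathcal G$ never returns to an assignment it has left, since that would waste two switch moves.

Choose proper placements for the initial and final configurations as start and target. Let $K$ be their distance in $\mathcal G$. It is finite, and breadth-first search computes it.

*Proof of (b).* By (F1), a shortest path follows the computation. A lane extends above height 0 only if it belongs to a true variable $z_{p,\star}$. It then reaches exactly the underside of the piston set to that window. Pause before the first phase, between phases, and after the last phase.

*Proof of (a).* Round each lane lift that is at least 3 to 3, and round all other lifts to 0. We claim the result is proper. Rounding preserves the order within stacks. A key that does not become a raised literal key had its bottom strictly below $y_0+40$, so it lay between its rods. A top bar with lift at least 3 reached height 0, so the switch did not cover its lane.

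The schedule thus gives a walk in $\mathcal G$, and the parts make at least $K$ moves. For $0<t<T$, let $\tau_t$ be the first visit to $D_t$. By (F2) and (∗), the top bar in the lane of every star then has lift at least 3. These bars hold each floor at or above its prescribed position, and each ceiling at or below its prescribed position. ∎

## 4. Storing $q^3$ bits with $O(q)$ rectangles

We now prove Theorem 2. There will be $O(q)$ markers. The position of each marker records the multiplicities of $q$ different widths, and each multiplicity has $q$ digits. Vertical coordinates again use the chamber range $[-5,9]$.

### The computation as vector equations

Take a machine for a language in $\mathcal C$. We may assume it has one tape with $O(n)$ cells and a unique accepting configuration. Choose $q=O(n^{1/3})$ so that its running time is at most $2^q$ and the pairs (cell, letter) can be indexed by distinct triples in $[q]^3$. A configuration is then a 0/1 vector indexed by $[q]^3$.

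A *tile* $\gamma$ either copies a given letter in a given cell, or applies a given rule to two given adjacent cells. Let $\mathrm{in}(\gamma)$ and $\mathrm{out}(\gamma)$ be the indicator vectors of the pairs it reads and writes.

Suppose the in-vectors of a set of tiles sum to a configuration. There is only one head, so their out-vectors sum to that configuration or to a successor. Each of these outcomes is possible.

Put $U=\sum_\gamma\mathrm{in}(\gamma)$ and $V=\sum_\gamma\mathrm{out}(\gamma)$. Their entries are smaller than an integer constant $B$. Define
$$w_i=\omega B^{qi},\qquad v_{ij}=\sum_{l=1}^qB^{l-1}v_{ijl},\qquad\langle v\rangle_j=\sum_{i=1}^qv_{ij}w_i.$$
An integer vector $v$ with entries in $[0,B)$ is determined by $\langle v\rangle_1,\dots,\langle v\rangle_q$.

### Columns and pieces

From left to right, the chamber has $2q$ *counters*, a left *door*, $5q+1$ *slots*, a right *door*, and $2q$ more counters. Between any two consecutive ones is a column of width $\omega$ that is always shut. Counters and doors are always open.

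The counters are named $C^\pm_{b,j}$, with *bank* $b\in\{0,1\}$ and $j\in[q]$. The counters $C^+_{0,j}$ and $C^-_{1,j}$ are on the left, and the others are on the right. The *inner* end of a counter is the end that faces the slots.

The additional robots, called *pieces*, are as follows.

- *Tokens* $i=1,\dots,5q+1$ have widths $w_i$ and strictly decreasing heights in $(2,5/2)$. Slot $i$ has the dimensions of token $i$. The first $q$ tokens are *weights*. One further token is the *spare*, and each counter has its own *marker* token.
- The *blocker* has width $\omega$ and height 4. Both doors have these dimensions.
- Number the counters $g=1,\dots,4q$, and give them strictly decreasing heights in $(5/2,3)$. Counter $g$ has a *plug* of the same height and of width $gE$, placed at its outer end.

For $C=C^\pm_{b,j}$, let $\mu_C$ be the sum of the widths of the spare and of the marker of $C$. Put
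$$\alpha_C=\mu_C\sum_iV_{ij},\qquad\alpha'_C=\mu_C\sum_iU_{ij}.$$
The *capacity* of $C$ is $\alpha_C+\alpha'_C+\langle U\rangle_j$ if its sign is $+$, and $\alpha_C+\alpha'_C+\langle V\rangle_j$ if its sign is $-$.

The width of a counter is the sum of its plug's width, its capacity and its marker's width. Choose the integer $E$ larger than every sum of the last two terms.

With these dimensions, a plug fits only in its own counter, and the blocker fits only in the doors. A token fits only in its own slot and in counters.

### The program

A *step* goes from one pattern to the next. An *operation* has four steps. Its patterns are numbered $0,\dots,4$, and its last pattern is the first pattern of the next operation. By default, every column has levels $5,-5,5,-5,5$. The exceptions are these.

| Operation | Columns | Levels |
|---|---|---|
| push$(i,J)$ | slot $i$, shut from pattern 3 on | $5,0,0,-5,5$ |
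| | counters in $J$ | $5,-5,-1,0,5$ |
| | both doors, if $J$ has two counters | $5,-5,0,0,5$ |
| recall$(i)$ | all counters | $5,-5,0,-5,5$ |
| | slot $i$, open from pattern 3 on | $5,-5,5,0,5$ |
| offer$(Z,Z')$ | door $Z$ | $5,-5,0,-5,5$ |
| | door $Z'$ | $5,-5,5,0,5$ |

Here $J$ is one counter, or two counters on opposite sides. We use two macros.

- **reset$(C)$:** recall the marker of $C$, then push it to $C$.
- **add$(i,b,j)$:** push weight $i$ to $\{C^+_{b,j},C^-_{b,j}\}$. Then, for each of these two counters $C$ in turn: push the spare to $C$, recall the marker of $C$, push that marker to $C$, and recall the spare. Finally recall weight $i$.

The program has stages $s=1,\dots,2^q$. In stage $s$, put $b=s\bmod2$ and do the following for every tile $\gamma$.

1. Perform offer(left, right) and offer(right, left).
2. For all $i,j\in[q]$, perform add$(i,b,j)$ exactly $\mathrm{out}(\gamma)_{ij}$ times, and add$(i,1-b,j)$ exactly $\mathrm{in}(\gamma)_{ij}$ times.

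Each stage ends by resetting all counters of bank $1-b$. The program ends with offer(right, left).

The levels and flags depend only on $n$ and $q$, and they can be printed in space $O(q)$. So Proposition 8 applies and supplies $\omega$ and $K$.

### Start, target and budget

The *load* of a counter is the horizontal distance between its plug and its marker. It lies between 0 and the capacity. Bank $b$ *stores* $v$ if, for every $j$,

- $C=C^+_{b,j}$ has load $\alpha_C+\langle v\rangle_j$, and
- $C=C^-_{b,j}$ has load $\alpha_C+\langle V-v\rangle_j$.

At the start, all pieces have their bottoms at height 5. The markers are in their counters, and their slots are shut. The other tokens are in their open slots, and the blocker is in the left door. Bank 0 stores the initial configuration, and all loads in bank 1 are zero. The target is the same, except that bank 0 stores the accepting configuration.

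Say that a token *rests* in step $1\to2$ of each of its pushes, and that the blocker *rests* in step $2\to3$ of each push to two counters. The budget is
$$\ell=K+\sum_{\text{steps}}\big(2\cdot\#\{\text{columns changing level}\}+\#\{\text{pieces not resting}\}\big).$$
The instance has $O(q)$ robots and can be computed in time $2^{O(q)}$.

### A schedule within the budget gives an accepting computation

All horizontal data are integers. By (M), rounding every abscissa down preserves legality. So we may apply Proposition 8(a).

**The budget is tight.** At time $\tau_t$, the shut columns confine each piece to a single window in which it fits. The level of this window is the integer part of the piece's ordinate, because the window is less than one unit taller than the piece.

If a piece does not rest in a step, then every column in which it fits changes level. So the piece must move.

If a column changes level, both its pistons must move. In a counter, this is because the plug forces the gap to equal the window. In any other column, the old and new windows are disjoint.

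These moves and the $K$ moves of the parts exhaust the budget. Hence in every step, a resting piece makes no move and every other piece makes exactly one move.

**The pieces behave as intended.** The sets of counter levels in two consecutive patterns are disjoint. So plugs move only vertically, and so does a token whose slot is shut at both ends of the step. Outside offers the two doors have equal levels, so there the blocker cannot change doors.

Consider push$(i,J)$. Token $i$ rests in step $1\to2$, so it is in its slot at pattern 2. That slot is shut at pattern 3. The token's single move in step $2\to3$ is therefore horizontal, at level 0, and ends in a counter of $J$.

Throughout this step, the line $y=1$ meets the interior of token $i$. In the counters of $J$, it also meets the interiors of the plug and of all tokens whose slots are shut. This is because those pieces are taller than 2 and move from level $-1$ to level 0. Token $i$ thus lands on the inner side of all such pieces in its counter.

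If $J$ has two counters, the line $y=1$ also meets the resting blocker. So the token goes to the side opposite the blocker.

It follows that add$(i,b,j)$ increases the load of each of its two counters $C$ by at least $\mu_C$. On the side opposite the blocker, it increases the load by at least $\mu_C+w_i$.

**The capacities check the computation.** Call a tile *selected* in stage $s$ if, after its two offers, the blocker is opposite the counters $C^+_{b,j}$, where $b=s\bmod2$. Let $u^s$ and $v^s$ be the sums of the in-vectors and of the out-vectors of the selected tiles. Let $v^0$ be the initial configuration.

Fix $0\le s<2^q$. Just before the resets in stage $s+1$, the loads of $C^+_{b,j}$ and $C^-_{b,j}$ are at least
$$\alpha_C+\alpha'_C+\langle v^s+U-u^{s+1}\rangle_j
\quad\text{and}\quad
\alpha_C+\alpha'_C+\langle V-v^s+u^{s+1}\rangle_j,$$
respectively. Comparing with the two capacities gives $\langle v^s\rangle_j=\langle u^{s+1}\rangle_j$ for all $j$. Hence $v^s=u^{s+1}$.

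In the same way, the target loads force $v^{2^q}$ to be the accepting configuration. So $v^0,v^1,\dots,v^{2^q}$ is an accepting computation, possibly with repetitions.

### An accepting computation gives a schedule within the budget

Move the parts as in Proposition 8(b). In each pause, carry out one step as follows.

1. In each column that changes level, move one piston so that the gap becomes the convex hull of the old and new windows.
2. Move each non-resting piece that stays in its column vertically to its new level.
3. In step $2\to3$ of an operation, move the travelling piece horizontally. This is the pushed token, the recalled token, or the blocker if it is to go from $Z$ to $Z'$. A pushed token goes to the counter of $J$ that the blocker does not obstruct, and stops against the innermost piece there.
4. Move the other piston of each changing column.

The table shows that every gap met by the traveller contains its vertical range. All other pieces are at level $-5$ by then, except for the occupants of $J$ and a resting blocker. So all moves are legal, and there are exactly $\ell$ of them.

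The two offers let us put the blocker in either door for each tile. Select the tiles of an accepting computation, padded to $2^q$ stages by copying. All the load inequalities above are then equalities, and every reset gives load zero. No capacity is exceeded, and the markers finish at their targets. The last offer returns the blocker to the left door. This proves Theorem 2. ∎

### Proof of Corollary 3

Part (a) and the forward direction of (b) follow directly from Theorem 2. For the converse we compress the instance, in the spirit of Frank and Tardos [8].

Let $\theta$ be the vector of the $O(k)$ coordinates and side lengths in the input. By Lemma 7 and (M), the optimum depends only on the signs of the values $\varphi(\theta)$, where $\varphi$ ranges over the integer linear forms with coefficients of absolute value at most $2(L+k)+2$. There are $2^{O(k^2\log k)}$ such forms.

Require $\varphi(\theta')\ge1$, $\varphi(\theta')=0$ or $\varphi(\theta')\le-1$, according to the sign of $\varphi(\theta)$. A multiple of $\theta$ satisfies this system. Compute a vertex by linear programming and clear denominators. By Cramer's rule, this gives an equivalent integer instance with $O(k^2\log k)$ bits per number. It takes time $O^*(2^{O(k^2\log k)})$.

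By Lemmas 6 and 7, a nondeterministic machine can solve the new instance by guessing at most $\min(\ell,L)$ moves between integer positions. It needs space $O(k^3\log k)$ and time $2^{O(k\log k)}$. So the yes-instances of this form, padded to length $n=\Theta((k\log k)^3)$, form a language in $\mathcal C$. Deciding it in time $2^{O(n^{1-\delta})}$ gives the claimed bound. ∎

## 5. The free plane

We use a standard fact about arrangements. Any $M$ affine functions of $D$ variables realize at most $(2M+1)^D$ sign vectors, by the recurrence
$$F(M,D)\le F(M-1,D)+2F(M-1,D-1).$$
To list these vectors with a rational point for each, add the functions one at a time and test each extension by linear programming.

**Proof of Theorem 4(a).** With two nonparallel directions, $4k$ moves always suffice [1, §3.1]. For each $\ell\le4k$, enumerate the $(k|\mathcal D|)^\ell$ sequences of robots and directions. All positions are then affine functions of the $\ell$ move lengths.

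During a move, the relative position of two robots traverses a segment of known direction. This segment must avoid an open axis-parallel rectangle. It does so exactly when the two are separated by a line that is horizontal, vertical, or parallel to the segment. This condition depends on the signs of $O(1)$ affine functions.

So the validity of the schedule, including nonnegative lengths and arrival at the targets, depends on the signs of $O(k^2)$ affine functions of at most $4k$ variables. Test one point for each of the $k^{O(k)}$ sign vectors. ∎

**Proof of Theorem 4(b).** Let $\pi(a)$ be the rank of robot $a$ by start abscissa, and $\sigma(a)$ its rank by target ordinate. Break ties arbitrarily. For a large number $M$, use these four rounds.

1. Move right by $M\pi(a)$.
2. Move vertically to the target ordinate plus $M\sigma(a)$.
3. Move horizontally to the target abscissa.
4. Move down to the target.

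In round 1, horizontal distances never decrease. In round 2 the horizontal ranges are disjoint, and in round 3 the vertical ranges are disjoint. In round 4, vertical distances decrease monotonically to their target values. So there are no collisions.

To test whether $\ell$ rounds suffice, enumerate the $4^{k\ell}$ choices of directions, and use $k\ell$ nonnegative lengths as variables. In one round, the relative motion of a pair consists of two segments. Their directions are known once we know the sign of the difference of the two lengths.

Validity thus depends on the signs of $O(k^2\ell)$ affine functions. The test takes time $O^*((k\ell)^{O(k\ell)})$, and we need only $\ell\le4$. ∎

In a box, the same test with containment constraints and $\ell\le L$ gives the doubly exponential bound stated at the end of Section 1.

**Proof of Theorem 4(c).** Let the formula have $n=O(m)$ variables. Form a circuit with one gate for each literal and two binary OR gates for each clause. Number the gates $2n+1,\dots,M$ in topological order.

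Let $Q(a,b)$ be the cell in column $a$ and row $b$ of a square grid with sufficiently large cells. The *large* robots fill whole cells.

- Variable $v$ goes from $Q(2v-1,2v-1)$ to $Q(2v,2v)$.
- Gate $g$ starts at $Q(g,g)$. Its target is $Q(g,-g)$ for a positive literal, $Q(-g,g)$ for a negative literal, and $Q(-g,-g)$ for an OR gate.
- A *checker* fills rows $1,\dots,2n$ of column $M+1$. Its target is $M$ rows higher.

The *small* robots are unit squares. The $e$-th one has offset $(e,e)$ within its start and target cells, so their direct paths never meet one another's starts or targets. Write $S_h(a,g)$ for a small robot going from $Q(g,a)$ to $Q(a,a)$, and $S_v(a,g)$ for one going from $Q(a,g)$ to $Q(a,a)$. Include:

- $S_h(2v-1,g)$ if $g$ is the literal $v$, and $S_v(2v-1,g)$ if $g$ is the literal $\bar v$;
- $S_h(a,g)$ and $S_v(b,g)$ if $g$ is an OR gate with inputs $a,b$;
- $S_h(a,M+1)$ if $a$ is the output of a clause;
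- a *latch* from $Q(2v,2v)$ to $Q(M+1,2v)$ for each variable $v$.

The budget is the number of coordinates that differ between start and target. So each such coordinate changes exactly once, and no other coordinate changes.

Suppose a schedule exists, and consider the time before the checker moves. No latch can move, so each variable makes at most one move. Call the variable true if it moves up.

The robot $S_h(2v-1,g)$ can move only if $v$ has gone up, and $S_v(2v-1,g)$ only if $v$ has gone right. For a gate $a$, the robots $S_h(a,\cdot)$ and $S_v(a,\cdot)$ can move only after $a$ has moved. Gate $g$ can start downwards only after $S_h(\cdot,g)$ has moved, and leftwards only after $S_v(\cdot,g)$ has moved.

By induction, only true gates move during this time. Every $S_h(a,M+1)$ must move before the checker, so every clause is satisfied.

Conversely, take a satisfying assignment and proceed in this order.

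1. Move true variables up and false variables right.
2. For each true gate in increasing order, move an unblocked incoming small robot. Then move the gate to its target along the route this frees.
3. Move all robots $S_h(a,M+1)$, then the checker, then the latches, then the variables.
4. Move the remaining gates in increasing order, each after its incoming small robots.
5. Move the remaining small robots.

Each path is clear when it is used, and the budget is met. ∎
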